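\documentclass[10pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\jb}[1]{\langle #1\rangle}

\title{A short proof of sharp well-posedness for a nonlocal perturbation of the
Benjamin-Ono equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fonseca, Pastr\'an and Rodr\'iguez-Blanco showed that a nonlocal dissipative
perturbation of the Benjamin-Ono equation is globally well-posed in $H^s(\R)$,
$s>-3/2$, with smooth solutions and a smooth flow map. We derive their theorem
from the $L^2$ energy inequality and one contraction in the Hilbert space
$L^2(0,T;H^{s+3/2})$. The contraction is the same for every $s$, and no
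regularity bootstrap is needed. We also give elementary proofs of the sharpness
of the index $-3/2$ and of their persistence and unique continuation theorems in
weighted Sobolev spaces.
\end{abstract}

\section{Introduction and main results}

This note concerns real valued solutions of the initial value problem (IVP)
\begin{equation}\label{npbo}
\left\{
\begin{aligned}
u_t+uu_x+\mathcal{H}u_{xx}+\mu(\mathcal{H}u_x+\mathcal{H}u_{xxx})&=0,
\qquad t>0,\ x\in\R,\\
u(0)&=\phi,
\end{aligned}
\right.
\end{equation}
where $\mu>0$ and $\widehat{\mathcal{H}f}(\xi)=i\,\mathrm{sgn}(\xi)\widehat f(\xi)$.
The linear flow $S(t)$ is the Fourier multiplier with symbol
\[
F(t,\xi)=e^{t(i\xi|\xi|+\mu|\xi|-\mu|\xi|^3)},
\]
and the integral form of \eqref{npbo} is
\begin{equation}\label{duhamel}
u(t)=S(t)\phi-\frac12\int_0^tS(t-\tau)\partial_x(u^2)(\tau)\,d\tau .
\end{equation}

Local and global well-posedness (LWP and GWP) in $H^s$, $s>-3/2$, were proved by
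Fonseca, Pastr\'an and Rodr\'iguez-Blanco \cite{FPR}. For $s<0$ they follow Dix
\cite{Dix} and Pilod \cite{Pilod}, and iterate in the space $X^s_T$ with norm
$\sup_t(\|u(t)\|_{H^s}+t^{|s|/3}\|u(t)\|_{L^2})$. They use two other
contractions for $0\le s\le1/2$ and $s>1/2$, and reach $H^\infty$ by repeated
use of a smoothing proposition from \cite{Pilod}. The theorem was later
recovered within larger families of equations by Pastr\'an and Ria\~no
\cite{PRi}, with the same type of norm, and by Cortez and Jarr\'in \cite{CJ3}.

Our main purpose is to give a simpler proof. For $\lambda\ge0$, let
$X_T^{s,\lambda}$ be the Banach space of all
$u\in C([0,T];H^s)\cap C((0,T];H^{s+\lambda})$ for which
\[
\|u\|_{X_T^{s,\lambda}}=\sup_{0<t\le T}
\bigl(\|u(t)\|_{H^s}+t^{\lambda/3}\|u(t)\|_{H^{s+\lambda}}\bigr)<\infty .
\]
When $s<0$ and $\lambda=|s|$ this is the norm of $X^s_T$.

\begin{theorem}[LWP and GWP]\label{main}
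Let $s>-3/2$ and let $T>0$ be arbitrary. For each $\phi\in H^s$, equation
\eqref{duhamel} has exactly one solution on $[0,T]$, and
\[
u\in C([0,T];H^s)\cap C((0,T];H^\infty).
\]
For every $\lambda\ge0$ the map $\phi\mapsto u$ is smooth from $H^s$ to
$X^{s,\lambda}_T$. In particular, it is smooth with values in $C([0,T];H^s)$, in
$C((0,T];H^\infty)$ and, if $s<0$, in $X^s_T$.
\end{theorem}

The class of solutions is specified in Section \ref{notation}. The proof rests
on two observations. First, the linear flow sends $H^s$ to $L^2_tH^{s+3/2}$,
while
\[
(f,g)\longmapsto\partial_x(fg)\quad\text{sends}\quad
H^{s+3/2}\times H^{s+3/2}\quad\text{to}\quad H^s
\]
as soon as $s+3/2>0$. So if $u\in L^2_tH^{s+3/2}$, the nonlinear term lies in
$L^1_tH^s$, and Minkowski's inequality reduces the Duhamel term to the free one.
Second, both facts survive conjugation by $e^{t^{1/3}|D|}$. The contraction
therefore gives $e^{t^{1/3}|D|}u\in C([0,T];H^s)$ for a short time, and this one
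statement contains all the asserted regularity, including the bound in $X^s_T$.

The remaining results of \cite{FPR} also have short proofs. The first says that
the index $-3/2$ is sharp.

\begin{theorem}\label{ill}
Let $s<-3/2$ and $t>0$. A map from a neighborhood of $0$ in $H^s$ to $H^s$ which
agrees with $\phi\mapsto u(t)$ on Schwartz data cannot be twice differentiable
at $0$. Hence on no interval $[0,T]$ is \eqref{npbo} uniquely solvable in $H^s$
with a flow map of class $C^2$ at the origin.
\end{theorem}

Next, let $L^2_r=L^2(\jb x^{2r}dx)$ and $Z_{s,r}=H^s\cap L^2_r$. For $r>1/2$,
let $\dot Z_{s,r}$ be the subspace of functions with integral zero.

\begin{theorem}\label{persist}
Let $s\ge0$. The IVP \eqref{npbo} is GWP, with a smooth flow map,
\begin{description}
\item[(i)] in $Z_{s,r}$ if $0\le r<3/2$;
\item[(ii)] in $\dot Z_{s,r}$ if $3/2\le r<5/2$.
\end{description}
\end{theorem}

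\begin{theorem}\label{uc1}
Suppose that a solution $u\in C([0,T];L^2)$ lies in $L^2_{3/2}$ at two times
$t_1<t_2$. Then $\int u(x,t_1)\,dx=0$, and $u(t)\in\dot Z_{3/2,3/2}$ for
$t>t_1$. If $\phi\in L^1$, for instance if $\phi\in Z_{1,1}$, then
$\widehat\phi(0)=0$.
\end{theorem}

\begin{theorem}\label{uc2}
Suppose that a solution $u\in C([0,T];L^2)$ lies in $L^2_{5/2}$ at three times
$t_1<t_2<t_3$. Then $u(t)=0$ for all $t\ge t_1$.
\end{theorem}

\begin{remark}
In \cite{FPR} the last three theorems are stated with $s\ge r$, and the last one
gives vanishing from some time $t^*>t_1$ on. Their proofs use Stein's fractional
derivative, $A_2$ weights and commutator estimates. Here these tools are
replaced by integration by parts and Taylor's formula for the kernel of $S(t)$.
\end{remark}

\begin{remark}
The individual devices are known. Exponential Fourier weights are due to Foias
and Temam \cite{FT}. For their use in mild formulations see Lemari\'e-Rieusset
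\cite{LR} and, with fractional dissipation and rough data, Biswas \cite{Bi} and
Bae and Biswas \cite{BB}. Rosier \cite{Ro} used $L^2_t$ smoothing to place
$uu_x$ in $L^1_tL^2_x$ for the KdV equation on an interval. Lemma \ref{product}
is a case of the usual Sobolev product law, and the restarting argument for
uniqueness is in the spirit of Brezis \cite{Br}. Theorem \ref{ill} tests the
second Picard iterate, as in \cite{MST,FPR}. Pointwise kernel estimates and
spatial profiles for equations of this kind were developed by Cortez and
Jarr\'in \cite{CJ1,CJ2,CJ3}, and Lemma \ref{moments} is a moment expansion of
the type in \cite{DZ}. The quantity which obstructs decay in Theorem \ref{uc2}
is the one found in \cite{FPR}, following \cite{FP}. No result of these papers
is assumed below.
\end{remark}

\subsection{Definitions and Notations}\label{notation}

We set $\jb\xi=(1+\xi^2)^{1/2}$, $\widehat f(\xi)=\int e^{-ix\xi}f(x)\,dx$,
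$\|f\|_s^2=\frac1{2\pi}\int\jb\xi^{2s}|\widehat f|^2d\xi$ and
$\|f\|=\|f\|_{L^2}$. Constants in $\lesssim$ and $O(\cdot)$ may depend on $\mu$,
on the indices of the spaces, and on an upper bound for the time. Functions of
$x$ are real valued, a property preserved by all our operators. We denote by
$G_t$ the convolution kernel of $S(t)$, and put $K_t=\partial_xG_t$.

A \emph{solution} on $[0,T]$ is a function $u\in C([0,T];H^s)$ which is bounded
in $L^2$ on compact subintervals of $(0,T)$ and satisfies \eqref{duhamel} for
$t<T$. The integral may converge in any Sobolev space, and may be improper at
$\tau=0$. Thus uniqueness in Theorem \ref{main} includes uniqueness in $X^s_T$
and in $C([0,T];H^s)\cap C((0,T);H^\infty)$. By the semigroup law, solutions can
be restarted at a positive time and glued along overlapping intervals.

Finally, $\Lambda_t$ is the multiplier with symbol $e^{t^{1/3}|\xi|}$, and for
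$0\le\tau\le t$ we put
\[
W(t,\tau)=\Lambda_tS(t-\tau)\Lambda_\tau^{-1},\qquad
N_\tau(f,g)=\tfrac12\Lambda_\tau\partial_x
\bigl(\Lambda_\tau^{-1}f\cdot\Lambda_\tau^{-1}g\bigr).
\]

\section{Preliminary estimates}

We have $\mu(|\xi|-|\xi|^3)\le C-\frac\mu2\jb\xi^3$, and $y\le C+\frac\mu4y^3$
for $y\ge0$. Taking $y=t^{1/3}\jb\xi$ and $c=\mu/4$, we get, for bounded
$t\ge0$,
\begin{equation}\label{symbol}
e^{t^{1/3}|\xi|}\,|F(t,\xi)|\lesssim e^{-ct\jb\xi^3}.
\end{equation}
In particular, by Plancherel's theorem,
\begin{equation}\label{K}
\|K_t\|\lesssim t^{-1/2}.
\end{equation}

\begin{lemma}\label{linear}
Let $s\in\R$, $0\le\delta\le3/2$ and $0\le\tau\le T\le1$. Then
\[
\|W(\cdot,\tau)f\|_{C([\tau,T];H^s)}\lesssim\|f\|_s,\qquad
\|W(\cdot,\tau)f\|_{L^2(\tau,T;H^{s+3/2})}\lesssim T^{\delta/3}\|f\|_{s+\delta}.
\]
\end{lemma}

\begin{proof}
Since $t^{1/3}-\tau^{1/3}\le(t-\tau)^{1/3}$, the symbol of $W(t,\tau)$ is
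$O(e^{-c(t-\tau)\jb\xi^3})$ by \eqref{symbol}. This gives the first bound, and
continuity in $t$ by dominated convergence. The second bound follows from
\[
\int_0^Te^{-2ct\jb\xi^3}dt\lesssim\min\{T,\jb\xi^{-3}\}
\le T^{2\delta/3}\jb\xi^{2\delta-3}.\qedhere
\]
\end{proof}

\begin{lemma}\label{product}
Let $\sigma=s+3/2>0$ and $0<2\delta<\min\{\sigma,1/2\}$. Then, uniformly in
$\tau\ge0$,
\[
\|N_\tau(f,g)\|_{s+\delta}\lesssim\|f\|_\sigma\|g\|_\sigma .
\]
\end{lemma}

\begin{proof}
The inequality $|\xi|\le|\eta|+|\xi-\eta|$ removes the exponentials:
$|\widehat{N_\tau(f,g)}|\le|\xi|\,(|\widehat f|*|\widehat g|)$. Since also
$\jb\xi^\sigma\lesssim\jb\eta^\sigma+\jb{\xi-\eta}^\sigma$,
\[
\jb\xi^{s+\delta}|\widehat{N_\tau(f,g)}|\lesssim\jb\xi^{\delta-1/2}
\Bigl(\bigl(\jb\cdot^\sigma|\widehat f|\bigr)*|\widehat g|
+|\widehat f|*\bigl(\jb\cdot^\sigma|\widehat g|\bigr)\Bigr).
\]
Put $1/q=2\delta$, $1/p=1/2+2\delta$ and $1/p'=1/2-2\delta$. Then
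$\jb\xi^{-\sigma}\in L^q$, so $\|\widehat g\|_{L^p}\lesssim\|g\|_\sigma$ by
H\"older's inequality, and likewise for $f$. By Young's inequality, both
convolutions have $L^q$ norm $\lesssim\|f\|_\sigma\|g\|_\sigma$. Finally
$\jb\xi^{\delta-1/2}\in L^{p'}$ and $1/p'+1/q=1/2$, so H\"older's inequality
gives the result.
\end{proof}

By dominated convergence, $N_\tau(f,g)$ is also continuous in $\tau$ with values
in $H^{s+\delta}$, so the integrands below are measurable.

\section{Theory in $H^s(\R)$}

\subsection{LWP in $H^s(\R)$ for $s>-3/2$}\label{local}

Fix $R>0$. We first prove Theorem \ref{main} on the ball $\|\phi\|_s<R$, for a
time $T\le1$ depending only on $R$, $s$ and $\mu$.

\medskip\noindent
1. \emph{Existence.} We look for $u$ in the form $u(t)=\Lambda_t^{-1}v(t)$. Then
\eqref{duhamel} follows, on applying $\Lambda_t^{-1}$, from
\begin{equation}\label{fixed}
v=W(\cdot,0)\phi-B(v,v),\qquad
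B(v,w)(t)=\int_0^tW(t,\tau)N_\tau(v(\tau),w(\tau))\,d\tau .
\end{equation}
Let $Y_T=L^2(0,T;H^{s+3/2})$, and take $\delta$ as in Lemma \ref{product}. That
lemma and the Cauchy--Schwarz inequality give
\[
\int_0^T\|N_\tau(v(\tau),w(\tau))\|_{s+\delta}\,d\tau
\lesssim\|v\|_{Y_T}\|w\|_{Y_T}.
\]
By Lemma \ref{linear} and Minkowski's inequality there is therefore a constant
$A$, independent of $T\le1$, such that
\[
\|W(\cdot,0)\phi\|_{Y_T}\le A\|\phi\|_s,\qquad
\|B(v,w)\|_{Y_T}\le AT^{\delta/3}\|v\|_{Y_T}\|w\|_{Y_T}.
\]
In the same way, using dominated convergence for the continuity in $t$,
\begin{equation}\label{cont}
B:Y_T\times Y_T\to C([0,T];H^s)\quad\text{is bounded.}
\end{equation}
Whenever $8A^2RT^{\delta/3}\le1$, the map $v\mapsto W(\cdot,0)\phi-B(v,v)$ sends
the ball $\|v\|_{Y_T}\le2AR$ into the ball of radius $\frac32AR$, with Lipschitz
constant at most $1/2$. So it has a unique fixed point $v$ in the former ball.

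\medskip\noindent
2. \emph{Regularity and smooth dependence.} The map
$(\phi,v)\mapsto v-W(\cdot,0)\phi+B(v,v)$ is a continuous polynomial. At the
fixed point, its derivative in $v$ is $I+2B(v,\cdot)$, which is invertible
because $2B(v,\cdot)$ has norm at most $1/2$. By the implicit function theorem,
$\phi\mapsto v$ is smooth with values in $Y_T$. By \eqref{fixed}, \eqref{cont}
and Lemma \ref{linear}, it is then smooth with values in $C([0,T];H^s)$. Since
\[
t^{\lambda/3}\jb\xi^\lambda e^{-t^{1/3}|\xi|}\lesssim1\qquad(0\le t\le1),
\]
the linear map $v\mapsto u$ is bounded from $C([0,T];H^s)$ to
$X^{s,\lambda}_T$. Hence $\phi\mapsto u$ is smooth with values in every
$X_T^{s,\lambda}$, and $u\in C((0,T];H^\infty)$. We denote this solution by
$u_\phi$.

\medskip\noindent
3. \emph{Uniqueness.} Suppose that two solutions $u,\tilde u$ agree at a time
$a$ and are bounded by $M$ in $L^2$ on $[a,b]$. By \eqref{K} and
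$\|K_t*(fg)\|\le\|K_t\|\|f\|\|g\|$,
\[
\sup_{[a,a+h]}\|u-\tilde u\|\lesssim Mh^{1/2}\sup_{[a,a+h]}\|u-\tilde u\|
\qquad(a+h\le b).
\]
Finitely many steps of small length $h$ show that $u=\tilde u$ on $[a,b]$. This
settles uniqueness if $s\ge0$.

Let $s<0$. If $\psi\in L^2$ and $\|\psi\|_s<R$, then $u_\psi$ is bounded in
$L^2$ up to $t=0$. Indeed, the fixed point constructed with index $0$ lies in
the ball $\|v\|_{Y_{T'}}\le2AR$ when $T'$ is small, so on $[0,T']$ it equals the
one constructed with index $s$. Now let $\tilde u$ be any solution with datum
$\phi$. For small $\varepsilon>0$ we may take $\psi=\tilde u(\varepsilon)$, and
the preceding paragraph gives
$\tilde u(\varepsilon+t)=u_{\tilde u(\varepsilon)}(t)$ as long as both sides are
defined. Letting $\varepsilon\to0$ and using Step 2, we obtain
$\tilde u=u_\phi$ near $t=0$. Thus any two solutions with datum $\phi$ agree
near $t=0$, and then, by the preceding paragraph, on their whole common
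interval. \qed

\subsection{GWP in $H^s(\R)$ for $s>-3/2$}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $R,T>0$, and let $T_0$ be the time just obtained for $\|\phi\|_s<R$. The
bounds above give $\|u(T_0/2)\|<M$, with $M$ independent of $\phi$ in this ball.
On any interval where $u$ is continuous in $H^\infty$, it solves \eqref{npbo}
classically, and
\[
\frac d{dt}\|u\|^2=\frac\mu\pi\int(|\xi|-|\xi|^3)|\widehat u|^2\,d\xi
\le2\mu\|u\|^2 .
\]
Let $h$ be the local existence time for index $0$ and radius $Me^{\mu T}$, and
put $t_j=(T_0+jh)/2$, $j\ge0$. As long as $t_j\le T$, we have inductively
$\|u(t_j)\|<Me^{\mu T}$, so Section \ref{local} continues $u$ to $[t_j,t_j+h]$.
The pieces agree on overlaps by uniqueness.

By Step 2, the maps $\phi\mapsto u(t_0)\mapsto\dots\mapsto u(t_j)$ are smooth
with values in $L^2$. Hence $\phi\mapsto u$ is smooth with values in $C(J;H^k)$
for every $k$ and every compact interval $J\subset(t_j,t_j+h)$. These finitely
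many open intervals cover $[T_0,T]$, and Step 2 already covers $[0,T_0]$. As $R$
is arbitrary, the theorem follows.
\end{proof}

\subsection{Ill-posedness type results}

\begin{proof}[Proof of Theorem \ref{ill}]
For a Schwartz function $\phi$, Theorem \ref{main} lets us differentiate
\eqref{duhamel} with respect to the size of the datum:
\[
-\partial_\alpha^2u_{\alpha\phi}(t)\big|_{\alpha=0}
=Q(\phi):=\int_0^tS(t-\tau)\partial_x\bigl(S(\tau)\phi\bigr)^2d\tau .
\]
Twice differentiability at $0$ would imply $\|Q(\phi)\|_s\le C\|\phi\|_s^2$.

Choose a real Schwartz function $\psi\ne0$ with $\widehat\psi$ supported in
$1\le|\zeta|\le2$, and let $\phi_n(x)=n^2\psi(nx)$. Then
$\|\phi_n\|_s\lesssim n^{s+3/2}\to0$. Writing $\tau=\theta/n^3$, and $n\zeta$
for the convolution variable, we find
\begin{multline*}
\widehat{Q(\phi_n)}(\xi)=\frac{i\xi}{2\pi}\int_0^{n^3t}\!\!\int_\R
F\Bigl(t-\frac\theta{n^3},\xi\Bigr)F\Bigl(\frac\theta{n^3},n\zeta\Bigr)
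F\Bigl(\frac\theta{n^3},\xi-n\zeta\Bigr)\\
\times\widehat\psi(\zeta)\,\widehat\psi\Bigl(\frac\xi n-\zeta\Bigr)\,d\zeta\,d\theta .
\end{multline*}
The integrand is $O(e^{-c\theta}|\widehat\psi(\zeta)|)$ by \eqref{symbol}, and
it tends to $F(t,\xi)e^{-2\mu\theta|\zeta|^3}|\widehat\psi(\zeta)|^2$. So, for
every $\xi$,
\[
\widehat{Q(\phi_n)}(\xi)\longrightarrow\kappa\,\widehat{K_t}(\xi),\qquad
\kappa=\frac1{4\pi\mu}\int|\zeta|^{-3}|\widehat\psi(\zeta)|^2d\zeta>0 .
\]
Fatou's lemma gives $\liminf\|Q(\phi_n)\|_s\ge\kappa\|K_t\|_s>0$, a
contradiction.
\end{proof}

\begin{remark}
If $s=-3/2$, the $\phi_n$ are bounded in $H^s$, while $\|K_t\|_s\to\infty$ as
$t\to0$ by Fatou's lemma. So at the endpoint the flow is not twice
differentiable at $0$ as a map from $H^{-3/2}$ to $C([0,T];H^{-3/2})$.
\end{remark}

\section{Theory in $Z_{s,r}$}

From now on $T>0$ is arbitrary, and all estimates are uniform in $0<t\le T$.

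\begin{lemma}\label{kernel}
For $j=0,1,2$ and $|x|\ge1$,
\begin{equation}\label{tail}
\partial_x^jG_t(x)=(-1)^{j+1}(j+1)!\,\frac{\mu t}{\pi x^{j+2}}+O(|x|^{-j-3}).
\end{equation}
Moreover $\|G_t\|_{L^1}\lesssim1$, and $\|K_t\|_{L^2_r}\lesssim t^{-1/2}$ for
$0\le r<5/2$.
\end{lemma}

\begin{proof}
Let $a(\xi)=(i\xi)^jF(t,\xi)$ for $\xi\ge0$. On this half-line $F=e^{tb}$ with
$b=\mu\xi+i\xi^2-\mu\xi^3$, so the chain rule and \eqref{symbol} give
\[
|\partial_\xi^kF|\lesssim\jb\xi^{-k}\sum_{l=0}^k(t\jb\xi^3)^le^{-ct\jb\xi^3}
\lesssim\jb\xi^{-k}.
\]
Hence $|a^{(j+3)}|\lesssim\jb\xi^{-3}$. Using $F(t,-\xi)=\overline{F(t,\xi)}$
and integrating by parts $j+3$ times,
\[
\pi\,\partial_x^jG_t(x)=\mathrm{Re}\int_0^\infty e^{ix\xi}a(\xi)\,d\xi
=\mathrm{Re}\sum_{l=0}^{j+1}\Bigl(\frac ix\Bigr)^{l+1}a^{(l)}(0)+O(|x|^{-j-3}).
\]
Since $a(\xi)=i^j(\xi^j+\mu t\xi^{j+1}+\cdots)$, the terms with $l<j$ vanish,
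the term $l=j$ is purely imaginary, and the term $l=j+1$ gives \eqref{tail}.

The bound for $K_t$ follows from \eqref{K} on $|x|\le1$ and from \eqref{tail} on
$|x|\ge1$. Finally, $F(t,\cdot)$ is Lipschitz on $\R$, with
$|\partial_\xi F|\lesssim t\jb\xi^2e^{-ct\jb\xi^3}$. By Plancherel's theorem
$\|G_t\|\lesssim t^{-1/6}$ and $\|xG_t\|\lesssim t^{1/6}$. The Cauchy--Schwarz
inequality on $|x|\le t^{1/3}$ and on its complement then gives
$\|G_t\|_{L^1}\lesssim t^{1/6}\|G_t\|+t^{-1/6}\|xG_t\|\lesssim1$.
\end{proof}

Since $\jb x^r\lesssim\jb{x-y}^r\jb y^r$, Young's inequality yields
\begin{equation}\label{weighted}
\|K_t*f\|_{L^2_r}\lesssim\|K_t\|_{L^2_r}\|\jb x^rf\|_{L^1}
\lesssim t^{-1/2}\|\jb x^rf\|_{L^1},\qquad0\le r<5/2 .
\end{equation}
Also $\int G_t=1$, $\int K_t=0$ and
$\|K_t\|_{L^1}\lesssim\|K_t\|_{L^2_1}\lesssim t^{-1/2}$. Integrating
\eqref{duhamel} in $x$, we get
\begin{equation}\label{mean}
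\int u(x,t)\,dx=\int\phi(x)\,dx\qquad\text{if }\phi\in L^1\cap L^2 .
\end{equation}

\begin{lemma}\label{moments}
Let $0\le r<3$, $k=\lfloor r\rfloor$ and $\phi\in L^2_r$. Put
$m_j=\int y^j\phi(y)\,dy$ for $0\le j<k$. Then
$|m_j|\lesssim\|\phi\|_{L^2_r}$ and
\[
\Bigl\||x|^r\Bigl(S(t)\phi-\sum_{j<k}(-1)^jm_j\,\partial_x^jG_t\Bigr)
\Bigr\|_{L^2(|x|\ge1)}\lesssim\|\phi\|_{L^2_r}.
\]
\end{lemma}

\begin{proof}
The bound for $m_j$ is the Cauchy--Schwarz inequality, as $j\le r-1$. The
function in parentheses is $\int\rho(x,y)\phi(y)\,dy$, where
\[
\rho(x,y)=G_t(x-y)-\sum_{j<k}(-y)^j\partial_x^jG_t(x).
\]
We claim that, for $|x|\ge1$,
\begin{equation}\label{rho}
|x|^r|\rho(x,y)|\lesssim\jb y^r\bigl(|G_t(x-y)|+|x|^{-1}\jb y^{-1}\bigr).
\end{equation}
If $|y|\le|x|/2$, Taylor's formula and \eqref{tail} bound the left side by a
multiple of $|x|^{-1}|y|^k|x|^{r-k-1}$. This suffices because $r-k-1<0$ and
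$|x|\gtrsim\jb y$. If $|y|>|x|/2$, we estimate each term of $\rho$ separately.
The first contributes $O(\jb y^r|G_t(x-y)|)$. The others contribute
$O(|x|^{-1}|y|^j|x|^{r-j-1})$, which suffices because $r-j-1\ge0$.

The two kernels in parentheses in \eqref{rho} define bounded operators from
$L^2$ to $L^2(|x|\ge1)$: the first because $\|G_t\|_{L^1}\lesssim1$, the second
because it is square integrable. Applying them to $\jb y^r|\phi(y)|$ proves the
lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{persist}]
Let $E_r=C([0,T];L^2_r)$. By Theorem \ref{main} and \eqref{mean}, we only have
to show that $u$ belongs to $E_r$ and depends smoothly on $\phi$ in that space.
Note that a curve which is continuous in $L^2$ and locally bounded in $L^2_{r'}$
for some $r'>r$ is continuous in $L^2_r$, by H\"older's inequality.

By \eqref{tail}, $|x|^rG_t$ is bounded in $L^2(|x|\ge1)$ when $r<3/2$, and so is
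$|x|^rK_t$ when $r<5/2$. In case (ii) we have $m_0=0$. So in both cases Lemma
\ref{moments} and the $L^2$ bound for $S(t)$ give
$\|S(t)\phi\|_{L^2_r}\lesssim\|\phi\|_{L^2_r}$. For compactly supported data,
with integral zero in case (ii), this also holds with a slightly larger $r$, so
$S(\cdot)\phi\in E_r$. By density, $\phi\mapsto S(\cdot)\phi$ is bounded from
the space of data to $E_r$.

For $u\in E_0$ consider the linear operator
\[
V_uw(t)=\frac12\int_0^tK_\tau*(uw)(t-\tau)\,d\tau .
\]
By \eqref{weighted}, the inequality
$\|\jb x^ruw\|_{L^1}\le\|u\|\|w\|_{L^2_r}$ and dominated convergence, it maps
$E_r$ to itself. In the equivalent norm $\sup_te^{-\gamma t}\|w(t)\|_{L^2_r}$,
its operator norm is $O(\gamma^{-1/2}\|u\|_{E_0})$. Taking $\gamma$ large, we
see that $I+V_u$ is invertible both on $E_r$ and on $E_0$. The solution
$u\in E_0$ satisfies $(I+V_u)u=S(\cdot)\phi$, so
\[
u=(I+V_u)^{-1}S(\cdot)\phi\in E_r .
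\]
The right side is smooth in $\phi$, because $\phi\mapsto u\in E_0$ is smooth,
$u\mapsto V_u$ is bounded and linear, and operator inversion is smooth.
\end{proof}

\section{Proof of Theorem \ref{uc1}}

Write $f\equiv_rg$ when $|x|^r(f-g)\in L^2(|x|\ge1)$. Translate time so that
$t_1=0$, and let $m_0=\int u(x,0)\,dx$. Theorem \ref{persist} gives
$u\in E_{3/4}$. By \eqref{weighted}, the integral in \eqref{duhamel} then
belongs to $L^2_{3/2}$. Lemma \ref{moments} and \eqref{tail} give
\[
u(t_2)\equiv_{3/2}m_0G_{t_2}\equiv_{3/2}-\frac{\mu t_2m_0}{\pi x^2}.
\]
Since $u(t_2)\equiv_{3/2}0$ and $x^{-2}\not\equiv_{3/2}0$, we must have $m_0=0$.
The other assertions follow from Theorem \ref{main}, Theorem \ref{persist}(ii)
and \eqref{mean}. \qed

\section{Proof of Theorem \ref{uc2}}

Again take $t_1=0$, and let $m_0,m_1$ be the moments of $u(0)$. Then $m_0=0$ by
Theorem \ref{uc1}, and $u\in E_{5/4}$ by Theorem \ref{persist}. We have
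\[
\|K_t(\cdot-y)-K_t\|_{L^2_{5/2}}\lesssim t^{-1/2}\jb y^{5/2}.
\]
On $|x|\le2\jb y$ this follows from \eqref{K}. On $|x|>2\jb y$ the difference is
$O(|y|x^{-4})$, by the mean value theorem and \eqref{tail}. Integrating against
$u(y,\tau)^2dy$, we obtain
\[
\bigl\|K_{t-\tau}*u(\tau)^2-\|u(\tau)\|^2K_{t-\tau}\bigr\|_{L^2_{5/2}}
\lesssim(t-\tau)^{-1/2}\|u\|_{E_{5/4}}^2 .
\]
Insert this bound and Lemma \ref{moments} in \eqref{duhamel}, and then use
\eqref{tail}. For $t>0$ the result is
\[
u(t)\equiv_{5/2}-m_1K_t-\frac12\int_0^t\|u(\tau)\|^2K_{t-\tau}\,d\tau
\equiv_{5/2}-\frac{2\mu}{\pi x^3}\,g(t),
\]
where
\[
g(t)=m_1t+\frac12\int_0^t(t-\tau)\|u(\tau)\|^2d\tau .
\]
Since $x^{-3}\not\equiv_{5/2}0$, the function $g$ vanishes at $t_2$ and $t_3$,
as well as at $0$. It is convex, because $g''=\frac12\|u\|^2$. A convex function
with three zeros vanishes between them, so $u=0$ on $[0,t_3]$. By uniqueness,
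$u$ remains zero afterwards. \qed

\end{document}
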